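\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\N}{\mathsf N}
\newcommand{\ZZ}{\mathsf Z}
\DeclareMathOperator{\supp}{supp}

\title[Discrete 2D fractal uncertainty without number theory]
{Fractal uncertainty for discrete 2D Cantor sets without number theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Cohen's theorem that a pair of
orthogonal lines is the only obstruction to a fractal uncertainty principle for
Cantor sets in $\Z_N^2$. Earlier proofs rest on quantitative bounds for torsion
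points on algebraic varieties. Ours uses only linear algebra and unique
factorization, applied to the translates of one polynomial that vanishes on a
neighborhood of the Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fractal uncertainty in one dimension}
Bourgain and Dyatlov \cite{BD} proved that a function on $\R$ and its Fourier
transform cannot both concentrate near fractal sets. Estimates of this kind are
called fractal uncertainty principles (FUP), and \cite{Dyatlov} surveys their
uses in quantum chaos. For Cantor sets in $\Z_N=\Z/N\Z$ there is an elementary
proof due to Dyatlov and Jin \cite{DJ}. They use self-similarity to reduce the
estimate to a question about supports, and answer that question with a fact
about polynomials in one variable. The purpose of this paper is to give a
similarly elementary proof in two dimensions.

\subsection{Fractal uncertainty in two dimensions}
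Fix an integer $M\geq 2$. An \emph{alphabet} is a nonempty proper subset
$\mc A$ of $\{0,\dots,M-1\}^2$. With $N=M^k$ and $\T^2=\R^2/\Z^2$, its $k$th
iterate and its limiting Cantor set are
\[
 \mc X_k=\Bigl\{\sum_{j=0}^{k-1}M^ja_j : a_j\in\mc A\Bigr\}\subset\Z_N^2,
 \qquad
 \mb X=\Bigl\{\sum_{j=1}^{\infty}M^{-j}a_j : a_j\in\mc A\Bigr\}\subset\T^2 .
\]
A second alphabet $\mc B$ gives sets $\mc Y_k$ and $\mb Y$ in the same way.
Throughout, $\zeta=e^{2\pi i/N}$, and the unitary Fourier transform on
$\ell^2(\Z_N^2)$ is
\[
 \mc Ff(\xi)=\hat f(\xi)=\frac1N\sum_{x\in\Z_N^2}f(x)\,\zeta^{-x\cdot\xi}.
\]
For $v=(v_1,v_2)$ we write $v^\perp=(-v_2,v_1)$ and $|v|=\max(|v_1|,|v_2|)$.
The result we reprove is the following.

\begin{theorem}[Cohen {\cite[Theorem 2]{Cohen}}]\label{thm:main}
Let $\mc A,\mc B$ be alphabets. If there are no $v\in\R^2\setminus\{0\}$ and
$p,q\in\T^2$ such that
\begin{equation}\label{eq:lines}
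 \R v+p\subset\mb X\quad\text{and}\quad \R v^\perp+q\subset\mb Y,
\end{equation}
then there are $C,\beta>0$ such that
\begin{equation}\label{eq:fup}
 \rho_k:=\|1_{\mc Y_k}\mc F1_{\mc X_k}\|_{2\to2}\leq CM^{-k\beta}
 \qquad\text{for all }k\geq1.
\end{equation}
\end{theorem}

Conversely, \eqref{eq:lines} forces $\rho_k=1$ for every $k$, see
\S\ref{sec:sharp}. As in one dimension, the norms satisfy
\begin{equation}\label{eq:submul}
 \rho_{k+r}\leq\rho_k\,\rho_r
\end{equation}
(see \S\ref{sec:submul}), so the task is to find a single $k$ with $\rho_k<1$.

Cohen's proof depends on a theorem of Ruppert \cite{Ruppert} and Beukers and
Smyth \cite{BS}: a plane curve of degree at most $D$ in each variable contains
either infinitely many or at most $22D^2$ points whose coordinates are roots of
unity, and in the first case it has a binomial component. Jin, Zhang and Zhang
\cite{JZZ} use the same input to treat Cantor sets with two different bases. Li
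and Zhang \cite{LZ} extend Theorem \ref{thm:main} to all dimensions, using
Mart\'inez's bounds for torsion cosets \cite{Martinez}. When one of the two sets
contains no line at all, \eqref{eq:fup} also follows from Cohen's continuous FUP
\cite{CohenHigher}, which rests on a multiplier theorem in several complex
variables. We use none of these results. We consider only the setting of Theorem
\ref{thm:main}, and not the extensions in \cite{JZZ,LZ}.

\subsection{Sketch of the argument}
Suppose $f\neq0$ has $S=\supp f\subset\mc X_k$ and $\supp\hat f\subset\mc Y_k$.
We keep the strategy of \cite{Cohen}, which is to multiply $f$ by a polynomial
in $z=\zeta^{x_1}$, $w=\zeta^{x_2}$ so that the product is nonzero and lives on
a line. If the polynomial has degree $o(N)$, the Fourier support moves very
little, and the two lines in \eqref{eq:lines} appear as $k\to\infty$.

The difficulty is to construct the multiplier. A dimension count gives a
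polynomial $P$ of degree $o(N)$ that vanishes on $S$. After multiplying $f$ by
some of the factors of $P$, we are left with a nonzero function supported on one
irreducible curve $F=0$. If $F$ is a binomial, this curve is a line in $\Z_N^2$.
For other curves, Cohen bounds the number of points of $S$ on the curve by
number theory, and then runs an induction on $|S|$.

Our one new step is to make $P$ vanish on the whole $\sqrt N$-neighborhood of
$S$. Since $\mb X$ has measure zero, this still costs only degree $o(N)$. In
return, about $N$ translates of $P$ vanish on $S$. If $F$ is not a binomial, it
has too many distinct translates for all of them to divide $P$. Hence some
translate of $P$ is coprime to $F$. We now have two independent equations of
small degree, and their Sylvester matrix produces the multiplier directly. No
points are counted on the curve, and there is no induction on $|S|$.

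The tools in this step are classical. Counting the translates of a component is
a basic device in the zero estimates of Masser and W\"ustholz \cite{MW} and
Philippon \cite{Philippon}. Lemma \ref{lem:two} is a variant of the fact that
the intersection points of two plane curves of degrees $d$ and $e$ can be
separated by curves of degree $d+e-2$, see \cite{EGH}. The remaining parts of
the paper (\S\ref{sec:1D}, \S\ref{sec:2D} and \S\ref{sec:loose}) are shortened
forms of arguments in \cite{DJ,Cohen}, included to make the proof complete. We
phrase \S\ref{sec:2D} as a compactness argument, as is also done in \cite{LZ}.

\subsection{Organization}
Section \ref{sec:1D} records the one dimensional fact that we need. Section
\ref{sec:2D} states the main lemma and deduces Theorem \ref{thm:main} from it,
and \S\ref{sec:lemma} proves the lemma. Section \ref{sec:loose} contains the
proofs of \eqref{eq:submul} and of the converse to Theorem \ref{thm:main}.

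\section{The 1D ingredient}\label{sec:1D}

An exponential sum with few terms cannot vanish on a long interval.

\begin{proposition}\label{prop:1D}
Let $u(n)=\sum_{j=1}^m c_j\lambda_j^n$ for $n\in\Z$, where $c_j\in\C$ and
$\lambda_j\in\C\setminus\{0\}$. If $u$ vanishes at $m$ consecutive integers,
then $u=0$.
\end{proposition}

\begin{proof}
Write $\prod_j(z-\lambda_j)=\sum_{i=0}^m b_iz^i$. Then
$\sum_{i=0}^m b_iu(n+i)=0$ for all $n$. Since $b_0$ and $b_m$ are nonzero, this
recurrence propagates $m$ consecutive zeros in both directions.
\end{proof}

\section{The 2D argument}\label{sec:2D}

For $S\subset\Z_N^2$ and a real number $R>0$, put
\[
 \N_R(S)=\{x+t : x\in S,\ t\in\Z^2\cap[0,R)^2\}\subset\Z_N^2 .
\]
A vector in $\Z^2$ is \emph{primitive} if its entries are coprime. Here is the
main lemma.

\begin{lemma}\label{lem:main}
Let $f:\Z_N^2\to\C$ be nonzero, let $S=\supp f$, and suppose that
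\[
 D:=\bigl\lfloor|\N_{\sqrt N}(S)|^{1/2}\bigr\rfloor<N/2 .
\]
Then there are a primitive vector $v$ with $|v|\leq D$, a residue $c\in\Z_N$,
and a nonzero function $g$ such that
\[
 \supp g\subset S\cap\{x : v\cdot x=c\},\qquad
 \supp\hat g\subset\N_{3D}(\supp\hat f).
\]
\end{lemma}

\begin{remark}
The corresponding lemma in \cite[\S3]{Cohen} has $200|S|^{1/2}$ in place of both
$D$ and $3D$, which is a stronger bound when $S$ is scattered. For Cantor sets
both quantities are $o(N)$, and nothing more is needed.
\end{remark}

\subsection{Discrete sets near a fractal}\label{sec:cluster}
Let $\operatorname{dist}$ be the distance on $\T^2$ induced by $|\cdot|$, and let
$N$ run through a sequence tending to infinity. We say that sets
$S_N\subset\Z_N^2$ \emph{cluster on} a closed set $\mb X\subset\T^2$ if
\[
 \max_{x\in S_N}\operatorname{dist}(x/N,\mb X)\to0 .
\]
In that case the sets $\N_R(S_N)$ also cluster on $\mb X$ whenever $R=o(N)$. If
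in addition $\mb X$ has measure zero, then $|S_N|=o(N^2)$. Indeed, the squares
$x/N+[0,1/N)^2$ with $x\in S_N$ are disjoint and lie in the $o(1)$-neighborhood
of $\mb X$, whose measure tends to zero because $\mb X$ is closed.

\subsection{A lemma on lines}

\begin{lemma}\label{lem:lines}
Let $v$ be primitive. Then the subgroup $\Z v\subset\Z_N^2$ has $N$ elements,
and every line $\R v+q\subset\T^2$ passes within distance $1/|v|$ of every point
of $\T^2$.
\end{lemma}

\begin{proof}
Since $v_1,v_2$ are coprime, $nv\equiv0\pmod N$ only if $N$ divides $n$. For the
second claim, assume by symmetry that $|v|=|v_2|$. The line meets each
horizontal circle in a coset of the group generated by $v_1/v_2$ modulo $1$,
that is, in $|v_2|$ equally spaced points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} from Lemma \ref{lem:main}}
The following statement about supports does not require self-similarity.

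\begin{proposition}\label{prop:supports}
Let $\mb X,\mb Y\subset\T^2$ be closed sets of measure zero. Suppose that for a
sequence $N\to\infty$ there are nonzero functions $f_N:\Z_N^2\to\C$ such that
the sets $\supp f_N$ cluster on $\mb X$ and the sets $\supp\hat f_N$ cluster on
$\mb Y$. Then there are a primitive vector $v$ and points $p,q\in\T^2$ with
\[
 \R v^\perp+p\subset\mb X,\qquad \R v+q\subset\mb Y .
\]
\end{proposition}

\begin{proof}
By \S\ref{sec:cluster} we have $|\N_{\sqrt N}(\supp f_N)|=o(N^2)$. So Lemma
\ref{lem:main} applies to $f_N$ for large $N$, with $D=o(N)$. It gives $v$, $c$
and $g$, all depending on $N$, such that $|v|=o(N)$, the sets $\supp g$ cluster
on $\mb X$, and the sets $\supp\hat g$ cluster on $\mb Y$. Since $v\cdot x=c$ on
$\supp g$,
\[
 \hat g(\xi+v)=\zeta^{-c}\,\hat g(\xi)\qquad\text{for all }\xi .
\]
Thus $\supp\hat g$ is a union of cosets of $\Z v$. By Lemma \ref{lem:lines} and
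\S\ref{sec:cluster}, the number of these cosets is
\[
 m=|\supp\hat g|/N=o(N).
\]
Choose $x\in\supp g$ and $\xi\in\supp\hat g$. Passing to a subsequence, we may
assume that $x/N\to p$ and $\xi/N\to q$ in $\T^2$.

\smallskip\noindent\textbf{The line in $\mb Y$.}
The points $(\xi+nv)/N$, $n\in\Z$, are uniformly within $o(1)$ of $\mb Y$, and
they are spaced $|v|/N=o(1)$ apart along the line $\R v+\xi/N$. So this whole
line is within $o(1)$ of $\mb Y$. By Lemma \ref{lem:lines}, every point of
$\T^2$ is then within $1/|v|+o(1)$ of $\mb Y$. Since $\mb Y$ is closed and is
not all of $\T^2$, the vectors $v$ are bounded. Pass to a further subsequence on
which $v$ is constant. In the limit, $\R v+q\subset\mb Y$.

\smallskip\noindent\textbf{The line in $\mb X$.}
For $n\in\Z$, Fourier inversion gives
\[
 u(n):=g(x+nv^\perp)=\frac1N\sum_{\eta\in\supp\hat g}
 \hat g(\eta)\,\zeta^{\eta\cdot x}\,\bigl(\zeta^{\eta\cdot v^\perp}\bigr)^n .
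\]
The number $\zeta^{\eta\cdot v^\perp}$ depends only on the coset $\eta+\Z v$, so
$u$ is an exponential sum with $m$ terms. As $u(0)\neq0$, Proposition
\ref{prop:1D} shows that $u$ is nonzero somewhere among any $m$ consecutive
integers. Hence every point of the line $\R v^\perp+x/N$ is within
$m|v|/N=o(1)$ of $(\supp g)/N$, and so within $o(1)$ of $\mb X$. In the limit,
$\R v^\perp+p\subset\mb X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\mb X$ is compact. It is covered by $|\mc A|^k$ squares of side
$M^{-k}$, and $|\mc A|<M^2$, so it has measure zero. Every point of
$\mc X_k/M^k$ is within $M^{-k}$ of $\mb X$, so the sets $\mc X_k$ cluster on
$\mb X$. The same holds for $\mb Y$ and $\mc Y_k$.

Since $\mc F$ is unitary, $\rho_k\leq1$. If $\rho_k=1$, then a unit vector $f$
attaining the norm has $\supp f\subset\mc X_k$ and $\supp\hat f\subset\mc Y_k$.
If this happened for every $k$, Proposition \ref{prop:supports} would give a
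pair of lines as in \eqref{eq:lines}. Therefore $\rho_{k_0}<1$ for some $k_0$.
By \eqref{eq:submul}, $\rho_k\leq\rho_{k_0}^{\lfloor k/k_0\rfloor}$ for all
$k\geq k_0$, which gives \eqref{eq:fup}.
\end{proof}

\section{Proof of the main lemma}\label{sec:lemma}

We identify $x\in\Z_N^2$ with the point
$(z,w)=(\zeta^{x_1},\zeta^{x_2})\in\C^2$. A polynomial $P\in\C[z,w]$ then
defines a function on $\Z_N^2$, whose zero set we denote by $\ZZ_N(P)$. Put
\[
 \deg P=\max(\deg_zP,\deg_wP).
\]
The \emph{exponents} of $P$ are the vectors $\alpha\in\Z^2$ for which
$z^{\alpha_1}w^{\alpha_2}$ has a nonzero coefficient in $P$. For $t\in\Z^2$,
define the \emph{translate}
\[
 P_t(z,w)=P(\zeta^{t_1}z,\zeta^{t_2}w),\qquad\text{so that}\qquad
 \ZZ_N(P_t)=\ZZ_N(P)-t .
\]
The map $P\mapsto P_t$ is a ring automorphism that preserves exponents.

We need two facts about polynomials. The first will supply a second equation.

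\begin{lemma}\label{lem:translates}
Let $F$ be an irreducible polynomial whose exponents are not collinear, and let
$P\neq0$. If $F$ divides $P_t$ for every $t\in\Z^2\cap[0,\sqrt N)^2$, then
$\deg P\geq N/2$.
\end{lemma}

\begin{proof}
Let $d=\deg F$. Since $F$ divides $P_0=P$, we may assume $d<N/2$. Put
$s=\sqrt{N/(2d)}$, so that $s\leq\sqrt N$ and $s\leq N/(2d)$. There are at least
$N/(2d)$ integer points $t\in[0,s)^2$, and for each of them the irreducible
polynomial $F_{-t}$ divides $P$.

No two of these polynomials are proportional. Indeed, if $F_{-t}$ is a scalar
multiple of $F_{-t'}$, then comparing coefficients gives
\[
 (t-t')\cdot(\alpha-\alpha')\equiv0\pmod N
 \qquad\text{for all exponents $\alpha,\alpha'$ of $F$}.
\]
The left side has absolute value less than $2sd\leq N$, so it equals zero. The
differences $\alpha-\alpha'$ span $\R^2$, and so $t=t'$.

By unique factorization, the product of these polynomials divides $P$. In a
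variable in which $F$ has degree $d$, the product has degree at least
$d\cdot N/(2d)=N/2$.
\end{proof}

The second fact says that two equations are enough to isolate a line.

\begin{lemma}\label{lem:two}
Let $F,Q$ be polynomials of degree at most $D$. Assume that $F$ is irreducible,
involves $w$, and does not divide $Q$. If $T\subset\ZZ_N(F)\cap\ZZ_N(Q)$ is
nonempty, then there is a polynomial $K$ with $\deg K<2D$ such that
$T\setminus\ZZ_N(K)$ is nonempty and $x_1$ is constant on it.
\end{lemma}

\begin{proof}
Let $d=\deg_wF\geq1$ and $e=\deg_wQ$. Consider the $\C[z]$-linear map
\[
 (U,V)\longmapsto UF+VQ,\qquad \deg_wU<e,\quad\deg_wV<d,
\]
with values in the polynomials of $w$-degree less than $d+e$. It is given by a
square matrix over $\C[z]$, the Sylvester matrix. It is injective, because
$UF=-VQ$ implies that $F$ divides $V$, and hence $V=U=0$. So its determinant is
a nonzero polynomial in $z$. Fix $z_0\in\C$ that is neither a root of this
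determinant nor an $N$th root of unity.

Let $E$ be the vector space of polynomials $K$ with $\deg_zK<D$ and
$\deg_wK<d+e$, and take any $K\in E$. Since the matrix is invertible at $z=z_0$,
there are $U,V\in\C[w]$ with $\deg U<e$ and $\deg V<d$ such that $K-UF-VQ$
vanishes identically on $z=z_0$. This polynomial has $z$-degree at most $D$ and
$w$-degree less than $d+e$. Thus
\[
 K-UF-VQ=(z-z_0)K'\qquad\text{for some }K'\in E .
\]
On $T$ we have $F=Q=0$, so $K'=K/(z-z_0)$ there.

It follows that the space of restrictions $E|_T$ is closed under division by
$z-z_0$. It contains $1$, so it contains every polynomial in $1/(z-z_0)$. By
Lagrange interpolation, it contains every function on $T$ that depends only on
$z$. Pick $y\in T$, and let $K\in E$ restrict to the indicator function of
$\{x\in T : x_1=y_1\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
It suffices to find a polynomial $H$ with $\deg H<3D$, and a primitive $v$ with
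$|v|\leq D$, such that $S\setminus\ZZ_N(H)$ is nonempty and $v\cdot x\in\Z_N$ is
constant on it. We can then take $g=Hf$, because multiplication by
$z^{\alpha_1}w^{\alpha_2}$ shifts the Fourier support by $\alpha$.

The polynomials of degree at most $D$ form a space of dimension
$(D+1)^2>|\N_{\sqrt N}(S)|$. So there is $P\neq0$ with $\deg P\leq D$ that
vanishes on $\N_{\sqrt N}(S)$. Equivalently,
\begin{equation}\label{eq:translates}
 S\subset\ZZ_N(P_t)\qquad\text{for all }t\in\Z^2\cap[0,\sqrt N)^2 .
\end{equation}
Multiply the irreducible factors of $P$ together one at a time, and stop as soon
as the product vanishes on all of $S$. Let $F$ be the last factor used and $G$
the product of the earlier ones ($G=1$ if there are none). Then $F$ and $G$ have
degree at most $D$, and
\[
 \emptyset\neq T:=S\setminus\ZZ_N(G)\subset\ZZ_N(F).
\]
In particular $F$ is not a monomial.

\smallskip\noindent\textbf{Case 1: the exponents of $F$ are collinear.}
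Write the two extreme exponents as $\alpha$ and $\alpha+nv$, with $v$ primitive
and $n\geq1$. Then $|v|\leq D$, and $F$ equals $z^{\alpha_1}w^{\alpha_2}$ times
a polynomial of degree $n$ in $z^{v_1}w^{v_2}$. So $F$ is a Laurent monomial
times a product of $n$ factors $z^{v_1}w^{v_2}-\lambda_j$ with
$\lambda_j\neq0$. Clearing denominators gives $n$ binomial factors of $F$ in
$\C[z,w]$, and irreducibility forces $n=1$. Hence $\zeta^{v\cdot x}=\lambda_1$
for all $x\in T$, and we take $H=G$.

\smallskip\noindent\textbf{Case 2: the exponents of $F$ are not collinear.}
Then $F$ involves $w$. Since $\deg P<N/2$, Lemma \ref{lem:translates} gives
$t\in\Z^2\cap[0,\sqrt N)^2$ such that $F$ does not divide $Q=P_t$. By
\eqref{eq:translates}, $Q$ vanishes on $T$. Let $K$ be given by Lemma
\ref{lem:two}, and take $H=GK$ and $v=(1,0)$. Then $\deg H<3D$ and
$S\setminus\ZZ_N(H)=T\setminus\ZZ_N(K)$, as required.
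\end{proof}

\section{Remaining details}\label{sec:loose}

\subsection{Submultiplicativity}\label{sec:submul}
We prove \eqref{eq:submul} by the argument of \cite{DJ}. Let $N_1=M^k$,
$N_2=M^r$ and $N=N_1N_2$, and write $\mathrm e(s)=e^{-2\pi is}$. Splitting the
digits into two blocks, the points of $\mc X_{k+r}$ and $\mc Y_{k+r}$ can be
written uniquely as
\[
 a+N_1b\quad(a\in\mc X_k,\ b\in\mc X_r),\qquad
 \eta+N_2\theta\quad(\eta\in\mc Y_r,\ \theta\in\mc Y_k).
\]
For $f$ supported in $\mc X_{k+r}$, since $b\cdot\theta$ is an integer,
\[
 \hat f(\eta+N_2\theta)=\frac1{N_1}\sum_{a\in\mc X_k}
 \mathrm e\Bigl(\frac{a\cdot\theta}{N_1}\Bigr)\,
 \mathrm e\Bigl(\frac{a\cdot\eta}{N}\Bigr)\,
 \frac1{N_2}\sum_{b\in\mc X_r}
 \mathrm e\Bigl(\frac{b\cdot\eta}{N_2}\Bigr)f(a+N_1b).
\]
Reading from the right, we apply $1_{\mc Y_r}\mc F1_{\mc X_r}$ in $b$ for each
$a$, multiply by a function of modulus one, and apply
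$1_{\mc Y_k}\mc F1_{\mc X_k}$ in $a$ for each $\eta$. These three operations
have norms $\rho_r$, $1$ and $\rho_k$.

\subsection{Sharpness of Theorem \ref{thm:main}}\label{sec:sharp}
Suppose \eqref{eq:lines} holds, and let $N=M^k$. Following
\cite[\S5.2]{Cohen}, we show that $\rho_k=1$. A line of irrational slope is
dense in $\T^2$, so we may take $v$ primitive. We claim that $\mc X_k$ contains
a coset of $\Z v$. We use that $\mb X$ is covered by the closed squares
$(x+[0,1]^2)/N$ with $x\in\mc X_k$.

\smallskip\noindent\textbf{Case 1: $v_1v_2\neq0$.}
Slide $p$ along the line until neither coordinate of $Np$ is an integer. For
each $n\in\Z$, the point $p+nv/N\in\mb X$ is interior to the square indexed by
$\lfloor Np\rfloor+nv$. So all these indices belong to $\mc X_k$.

\smallskip\noindent\textbf{Case 2: $v_1v_2=0$.}
By symmetry, assume that $v$ is vertical. If $\mc A$ had no full column, each
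column of $\mc X_j$ would have at most $(M-1)^j$ points. A vertical line meets
at most two columns of squares, so it would meet $\mb X$ in a set of length at
most $2(1-1/M)^j$ for every $j$. This contradicts \eqref{eq:lines}. So $\mc A$
has a full column, and then so does $\mc X_k$.

\smallskip
Thus $y+\Z v\subset\mc X_k$ for some $y$, and likewise
$\eta+\Z v^\perp\subset\mc Y_k$ for some $\eta$. Let
$f(x)=\zeta^{\eta\cdot x}1_{y+\Z v}(x)$. Summing a geometric series shows that
$\hat f$ is supported on $\{\xi : (\xi-\eta)\cdot v=0\}$. Since $v$ is
primitive, this set has $N$ elements, so it equals $\eta+\Z v^\perp$ by Lemma
\ref{lem:lines}. Hence $\rho_k=1$.

\end{document}
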